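# Split Packing for Convex Bodies: Packing Homothetic Copies with Optimal Worst-Case Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a convex body in the plane. We prove that positive and negative homothetic copies of $K$ can be packed into $K$ by translations whenever their combined area is at most $2/9$ of the area of $K$. This settles a conjecture of Januszewski from 2008, for which the best known constant was $0.175$. Triangles show that $2/9$ cannot be increased.

The proof is constructive. It carries the Split Packing method of Fekete, Morr, and Scheffer from circles in special containers over to arbitrary convex bodies.

We also improve the records for two conjectures about positive copies, without settling them. For the packing conjecture of Soifer and Novotný, which predicts $1/2$, we raise the bound from $1/4$ to $1/3$. For the covering conjecture of L. Fejes Tóth, which predicts $3$, we lower the bound from $6.5$ to $137/36<3.81$, and we prove the conjecture for copies of ratio at most $1/3$.

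## 1 Introduction

How much of a convex body can always be filled with smaller copies of itself?

We are given a planar convex body $K$ and a set of *pieces*. Each piece is a translate of $rK$ (a *positive* piece) or of $-rK$ (a *negative* piece) for some $r>0$. We want to translate the pieces into $K$ so that their interiors are disjoint. The *critical density* $\varphi(K)$ is the largest number such that this is possible whenever the pieces have combined area at most $\varphi(K)\,|K|$. When only positive pieces are allowed, we write $\varphi^+(K)$.

Few exact values are known. Moon and Moser [15] obtained $1/2$ for the square. Fekete, Keldenich, and Scheffer [6] obtained $1/2$ for the disk, with computer assistance. For triangles the sign matters: Januszewski showed that $\varphi^+=1/2$ [13], but $\varphi=2/9$ [10].

In 2008, Januszewski [12] conjectured that the triangle is the worst case, that is,
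$$\varphi(K)\ge 2/9\quad\text{for every planar convex body }K.$$
He proved $\varphi(K)\ge0.175$, improving an earlier bound of $0.125$. To our knowledge this has remained the record; see the survey by G. Fejes Tóth [4].

Two older conjectures concern positive pieces. Soifer [18] and Novotný [17] conjectured that $\varphi^+(K)=1/2$ for every $K$. The best known lower bound is $1/4$ [11]. L. Fejes Tóth (see [2, p. 131]) conjectured that positive pieces of combined area $3|K|$ can always *cover* $K$. This is known for parallelograms, where it is tight [15], for triangles [8], and for the disk [3]. For general $K$, the best known constant is $6.5$ [9].

Our starting point is *Split Packing*, which Fekete, Morr, and Scheffer [7] developed for packing circles into squares and non-acute triangles. It divides the objects greedily into two groups and gives each group its own subcontainer. If one group is too heavy, all of its members are large, so its subcontainer does not need its corners. Greedy splitting has since also been used to cover rectangles by disks [5].

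### 1.1 Results

Our main result is that Januszewski's conjecture is true (Theorem 2):
$$\min_K\varphi(K)=\frac29 .$$
Once $K$ is given in suitable coordinates, $n$ pieces are packed with $O(n\log n)$ operations.

For positive pieces, we prove $\varphi^+(K)\ge1/3$ (Theorem 3). We also prove that positive pieces of combined area $\frac{137}{36}|K|$ always cover $K$, and that $3|K|$ suffices if no ratio exceeds $1/3$ (Theorem 4). The conjectures of Soifer–Novotný and of L. Fejes Tóth remain open in general.

### 1.2 Key Ideas

In the worst case for the triangle, two negative pieces of ratio $1/3$ share the container. We therefore look for two parts of $K$ that can each hold pieces of combined area $|K|/9$. A continuity argument gives coordinates in which every piece has a square bounding box, and $K$ contains two triangles of equal height on a common base. Each triangle has exactly the required capacity.

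The pieces cannot always be divided evenly. The heavier group then needs a larger triangle, which does not fit into $K$. Here we use the idea of [7]: after greedy splitting, an overweight group has no small members. We show that the enlarged triangle can be placed so that all sufficiently large pieces in it stay inside $K$, even where their bounding boxes do not. This requires a single well-placed copy of $-\frac12K$.

For covering, we again split off groups of pieces and cut the container to match. The area wasted by a group is paid for by a guarantee on the sizes of the remaining pieces.

## 2 Greedy Splitting

**Definition 1.** A translate of $\pm rK$ has *size* $r$ and *weight* $r^2$. For a finite multiset $C$ of pieces, $\operatorname{sum}(C)$ is its combined weight.

Thus $C$ has combined area $\operatorname{sum}(C)\,|K|$. All our problems are invariant under affine maps. We work with finite sets. The packing theorems extend to infinite sequences by a diagonal argument, and the covering theorem extends whenever the weight strictly exceeds the stated bound.

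The following procedure and lemma are from [7].

> **Algorithm 1:** Split$(C)$
> 1. Start with two empty groups.
> 2. In order of decreasing size, add each piece to a currently lightest group.
> 3. Return the groups as $C_1,C_2$, with $\operatorname{sum}(C_1)\le\operatorname{sum}(C_2)$.

**Lemma 1.** Every piece in $C_2$ has weight at least $\operatorname{sum}(C_2)-\operatorname{sum}(C_1)$.

*Proof.* The last piece added to $C_2$ is a smallest one in $C_2$. Before it was added, the weight of $C_2$ was at most that of the other group, and hence at most $\operatorname{sum}(C_1)$. ∎

## 3 Balanced Position

**Definition 2.** $K$ is in *balanced position* if $K\subseteq[0,1]\times[-\frac12,\frac12]$ and $K$ contains $(0,0)$, $(1,0)$, $(c,\frac12)$, and $(c',-\frac12)$ for some $c,c'\in[0,1]$.

**Lemma 2.** Every planar convex body has an affine image in balanced position.

*Proof.* First let $K$ be strictly convex. For a unit vector $u$, let $p(u)$ be the point of $K$ with outer normal $u$. Put $v(u)=p(u)-p(-u)$ and
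$$f(u)=\max_{x\in K}\det\big(v(u),x-p(u)\big)+\min_{x\in K}\det\big(v(u),x-p(u)\big).$$
The function $f$ is continuous and $f(-u)=-f(u)$, so $f$ has a zero $u$. For this $u$, the line through $p(-u)$ and $p(u)$ lies midway between the two supporting lines parallel to it. Map it to the $x$-axis, map the supporting lines with normals $-u$ and $u$ to $x=0$ and $x=1$, and rescale vertically.

For general $K$, approximate by strictly convex bodies and pass to a subsequence along which $u$, $p(u)$, and $p(-u)$ converge. The limit configuration has the same properties. It is nondegenerate, because $\langle v,u\rangle$ is a width of $K$. ∎

Until the end of Section 7, $K$ is in balanced position. It contains the triangles
$$T=\operatorname{conv}\{(0,0),(1,0),(c,\tfrac12)\},\qquad T'=\operatorname{conv}\{(0,0),(1,0),(c',-\tfrac12)\}.$$
All squares are axis-parallel. The bounding box of a piece of size $r$ is a square of side $r$.

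**Definition 3.** A square is *admissible* if both the positive and the negative piece with this bounding box lie in $K$.

Squares contained in $K$ are admissible. If $S_1,S_2$ are admissible and $0\le\theta\le1$, then the Minkowski combination $(1-\theta)S_1+\theta S_2$ is admissible as well. Indeed, the same combination of two pieces of equal sign is again a piece of that sign, and it lies in $K$ by convexity.

It is classical that $K$ contains a translate of $-\frac12K$ [16]. We need this translate at a prescribed height.

**Lemma 3.** For some $\xi\in[\frac12,1]$, the square $Z=[\xi-\frac12,\xi]\times[-\frac14,\frac14]$ is admissible.

*Proof.* Write the chord of $K$ at height $y\in[-\frac12,\frac12]$ as $[A(y),1-B(y)]$. The functions $A$ and $B$ are convex and nonnegative, vanish at $0$, and satisfy $A+B\le1$. In particular, they increase weakly as $y$ moves away from $0$.

The piece $-\frac12K+(\xi,0)$ lies in $K$ if and only if, for all $y$ and $y'$,
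$$A(-y/2)+\frac{1-B(y)}2\ \le\ \xi\ \le\ 1-B(-y'/2)+\frac{A(y')}2. \tag{1}$$
Such a $\xi$ exists if each left side is at most each right side. By convexity, $2A(-y/2)\le A(-y)$ and $2B(-y'/2)\le B(-y')$. So it suffices to show
$$A(-y)+B(-y')\le1+B(y)+A(y').$$

- If $yy'\ge0$, let $z$ be whichever of $-y,-y'$ has the larger absolute value. The left side is at most $A(z)+B(z)\le1$.
- If $yy'<0$ and $|y|\le|y'|$, then $A(-y)\le A(y')$ and $B(-y')\le1$.
- If $yy'<0$ and $|y|>|y'|$, then $B(-y')\le B(y)$ and $A(-y)\le1$.

Hence $\xi$ exists, and (1) with $y=y'=0$ gives $\xi\in[\frac12,1]$. The positive piece with bounding box $Z$ is $\frac12K+\frac12(2\xi-1,0)$. It lies in $K$ because $(2\xi-1,0)\in K$. ∎

## 4 Packing into Triangles

We now determine the capacity of $T$ for squares. Questions of this kind have been studied for many triangles (see the references in [19]) and for a square container rotated by $45^\circ$ [14]. We claim no novelty for this auxiliary step, but we prove the form that we need.

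For $w>0$, a square $[p,p+r]\times[q,q+r]$ lies in $wT$ exactly if
$$q\ge0,\qquad p\ge2c(q+r),\qquad p+r\le w-2(1-c)(q+r). \tag{2}$$
We fill the triangle in trapezoidal layers.

**Lemma 4.** Let $\ell\ge0$. Consider squares of side at most $1$ with combined area at most $(\ell^2+6\ell)/9$. Then all of them, or a subset of area at least $(4\ell-1)/9$, can be packed into
$$R=\{(x,y):0\le y\le1,\ 0\le x\le\ell+1-y\}.$$

*Proof.* We process the squares by decreasing size. A square of side $h$ standing on the base with its left edge at $x=X$ fits if and only if $X+2h\le\ell+1$. First place the squares of side greater than $\frac12$ along the base, from left to right, until one does not fit or none is left. Let $X$ be the total width of the squares placed.

*Case 1: a square of side $h>\frac12$ does not fit.* Then $\ell<X+2h-1$. It is not the first square, since
$$h^2\le\frac{\ell^2+6\ell}9<\frac{(\ell+1)^2}4,$$
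where the second inequality is $5\ell^2-6\ell+9>0$. So $X\ge h$, and the packed area is at least $hX$. This is enough, because
$$9hX-(4\ell-1)>(9h-4)X-8h+5\ge9h^2-12h+5>0 .$$

*Case 2: all squares of side greater than $\frac12$ fit.* They have area at least $X/2$, so we are done if $X\ge\ell$.

Otherwise, stack the remaining squares in consecutive columns of height $1$, starting at $x=X$. A new column is opened when the next square does not fit on top of the current one. Column $j$ has width $h_j\le\frac12$, the side of its first square.

Unless the squares run out, there is a first $m\ge0$ with $X+h_1+\dots+h_{m+1}>\ell$. Columns $1,\dots,m$ lie in $R$. Of column $m+1$, we place only the first square and then stop. This square fits, because its left edge is at most $\ell$ and $2h_{m+1}\le1$.

For $j\le m$, take the squares of column $j$ other than the first, together with the first square of column $j+1$. Their sides add up to more than $1-h_j\ge\frac12$, and each side is at least $h_{j+1}$. So their area exceeds $h_{j+1}/2$. The packed area is therefore at least
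$$\frac X2+h_1^2+\frac{h_2+\dots+h_{m+1}}2\ \ge\ \frac\ell2+h_1^2-\frac{h_1}2\ \ge\ \frac\ell2-\frac1{16}\ \ge\ \frac{4\ell-1}9 .$$
∎

**Theorem 1.** Every finite set of squares of combined area at most $w^2/9$ can be packed into $wT$. The same holds for $wT'$.

*Proof.* By reflection, it suffices to treat $T$ with $c\le\frac12$. We use induction on the number of squares. Scale so that the largest square has side $1$. Then $\ell:=w-3\ge0$, and by (2) this square can be placed at $[2c,2c+1]\times[0,1]$.

At height $y\in[0,1]$, the free length to its right is
$$\ell+2(1-c)(1-y)\ge\ell+1-y.$$
So this region contains a translate of $R$. The other squares have area at most $w^2/9-1=(\ell^2+6\ell)/9$, and Lemma 4 applies. If any squares remain afterwards, their area is at most
$$\frac{\ell^2+6\ell}9-\frac{4\ell-1}9=\frac{(w-2)^2}9 .$$
The part of $wT$ above $y=1$ is a translate of $(w-2)T$, and it holds them by induction. ∎

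## 5 Packing into Hats

In [7], a *hat* is a triangle whose corners are rounded off because the objects are too large to enter them. Our counterpart is the triangle $(1+\varepsilon)T$, used only for squares of side at least $\varepsilon$. The next lemma places it so that it extends just $\varepsilon/2$ below the base of $T$.

**Lemma 5.** Let $0<\varepsilon<\frac12$, and put
$$v=\big(\varepsilon(2\xi-1-2c),\,-\varepsilon/2\big).$$
If $S\subseteq(1+\varepsilon)T$ is a square of side at least $\varepsilon$, then $S+v$ is admissible.

*Proof.* Let $S$ have side $r$ and lower left corner $(p,q)$. Let $S'$ be the square of side $r'=r-\varepsilon$ with lower left corner $(p',q)$, where $p'=p-2c\varepsilon$. It may be a single point. Applying (2) with $w=1+\varepsilon$ gives $q\ge0$, $p'\ge2c(q+r')$, and
$$p'+r'\le1-2c\varepsilon-2(1-c)(q+r)=1-2\varepsilon-2(1-c)(q+r').$$
Thus $S'=(1-2\varepsilon)S''$ for a square $S''\subseteq T$.

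Both $S''$ and $Z$ are admissible, and hence so is $(1-2\varepsilon)S''+2\varepsilon Z$. This square has side $r'+\varepsilon=r$ and lower left corner
$$\big(p'+\varepsilon(2\xi-1),\ q-\varepsilon/2\big)=(p,q)+v.$$
So it equals $S+v$. ∎

The vector $v$ does not depend on $S$, so disjoint squares remain disjoint.

## 6 Packing into Convex Bodies

We can now assemble the algorithm.

> **Algorithm 2:** HomothetPack$(K,C)$, for $\operatorname{sum}(C)\le2/9$
> 1. Compute $(C_1,C_2)=$ Split$(C)$.
> 2. Set $\varepsilon=\max\{0,\ 3\sqrt{\operatorname{sum}(C_2)}-1\}$.
> 3. Pack the bounding boxes of $C_2$ into $(1+\varepsilon)T$, and translate them by the vector $v$ of Lemma 5 (with $v=0$ if $\varepsilon=0$).
> 4. Pack the bounding boxes of $C_1$ into the copy of $T'$ scaled by $1-\varepsilon$ about its apex $(c',-\frac12)$.

**Theorem 2.** Let $K$ be a planar convex body. Every set of positive and negative homothetic copies of $K$ with combined area at most $\frac29|K|$ can be packed into $K$ by translations. For triangles, this bound is tight.

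*Proof.* By Lemma 2, we may assume that $K$ is in balanced position. Put $u_i=3\sqrt{\operatorname{sum}(C_i)}$, so that $u_1\le u_2$ and $u_1^2+u_2^2\le2$. If $u_2\le1$, Theorem 1 packs the two groups into $T$ and $T'$.

Otherwise $u_2=1+\varepsilon$ with $0<\varepsilon\le\sqrt2-1$. Since $u_1+u_2\le2$, we have $u_1\le1-\varepsilon$. By Theorem 1, Steps 3 and 4 can both be carried out.

By Lemma 1, each piece of $C_2$ has weight at least
$$\frac{u_2^2-u_1^2}9\ \ge\ \frac{2u_2^2-2}9=\frac{2\varepsilon(2+\varepsilon)}9\ \ge\ \varepsilon^2,$$
where the last step uses $\varepsilon\le\frac47$. By Lemma 5, the translated boxes of $C_2$ are admissible, so the pieces lie in $K$. These boxes lie in the half-plane $y\ge-\varepsilon/2$. The triangle used for $C_1$ lies in $T'\subseteq K$ and in the half-plane $y\le-\varepsilon/2$. We have obtained a packing.

Tightness is due to Januszewski [10], and we recall why it holds. In the barycentric coordinates of a triangle $K$, a negative piece of size $r$ is given by $x_i\le t_i$ for $i=1,2,3$, where $t_1+t_2+t_3=1+r$. It lies in $K$ exactly if all $t_i\ge r$. For $r>\frac13$, it therefore contains the centroid in its interior, and two such pieces cannot be packed. ∎

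### 6.1 Analysis

The balanced position and the number $\xi$ depend only on $K$. After the pieces have been sorted, Split takes linear time. Each layer in Theorem 1 removes an initial segment of the sorted list, in time proportional to its length. So Algorithm 2 uses $O(n\log n)$ comparisons and arithmetic operations, including one square root.

Pieces of combined area $a$ need a container of area at least $a$, and by Theorem 2 they fit into a positive homothet of $K$ of area $\frac92a$. This gives a $\frac92$-approximation for the smallest such container.

## 7 Packing Positive Pieces

Positive pieces need less room near the boundary. Call the image of $[0,1]\times\{0\}$ in a piece its *spine*.

**Lemma 6.** A positive piece whose spine lies in $T\cup T'$ is contained in $K$.

*Proof.* Suppose that the spine $[p,p+r]\times\{y\}$ of the piece $rK+(p,y)$ lies in $T$. Then $y\ge0$ and $2cy\le p\le1-r-2(1-c)y$. This says that $(p,y)\in(1-r)T\subseteq(1-r)K$, and the claim follows from convexity. The case of $T'$ is symmetric. ∎

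We use the shelves and the area accounting of Moon and Moser [15], but alternate between the two triangles.

**Theorem 3.** Positive pieces with largest size $r\le1$ and combined weight at most $r^2+\frac12(1-r)^2$ can be packed into $K$. In particular, $\varphi^+(K)\ge\frac13$.

*Proof.* Place the pieces by decreasing size in horizontal shelves. The height $h_j$ of shelf $j$ is the size of its first piece. Shelf $1$ is the strip $|y|\le h_1/2$, and later shelves are attached alternately above and below. Within a shelf, lay the spines end to end along the chord of $T\cup T'$ on its middle line, until the next spine does not fit. The bounding boxes do not overlap, and by Lemma 6 the pieces lie in $K$.

Put $b_0=b_1=1-h_1$ and $b_j=b_{j-2}-2h_j$ for $j\ge2$. The chord of $T\cup T'$ at height $y$ has length $1-2|y|$. So shelf $j$ can take its first piece if $b_j\ge0$, and its chord then has length $b_j+h_j$. If the process fails, there is an $m\ge1$ with $b_{m+1}<0\le b_m$.

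For $j\le m$, take the pieces of shelf $j$ other than the first, together with the piece that opens shelf $j+1$. Their sizes add up to more than $b_j$, and each size is at least $h_{j+1}=(b_{j-1}-b_{j+1})/2$. The combined weight therefore exceeds
$$h_1^2+\frac12\sum_{j=1}^m(b_{j-1}-b_{j+1})b_j=h_1^2+\frac{b_0b_1-b_mb_{m+1}}2\ \ge\ r^2+\frac{(1-r)^2}2,$$
a contradiction. The last expression has minimum $\frac13$. ∎

## 8 Covering with Rows

We turn to covering, with positive pieces only. We may assume that $K$ is strictly convex with $C^1$ boundary. Indeed, such bodies approximate any $K$, and coverings by finitely many pieces of fixed sizes pass to the limit along a subsequence.

We need different coordinates, and for these we use a known fact about the covariogram $g(z)=|K\cap(K+z)|$; see [1, Theorem 3.1]. Let $z\ne0$ be an interior point of $K-K$. Then there is a parallelogram inscribed in $K$ with side vectors $z$ and $z'$. The function $g$ is continuously differentiable at $z$, and $\nabla g(z)$ is $z'$ rotated by a right angle.

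**Lemma 7.** There are affine coordinates in which $K$ lies in the strip $0\le x\le2$, contains $(0,0)$ and $(2,0)$, and has an inscribed axis-parallel unit square.

*Proof.* Let $z$ maximize $g$ on the $C^1$ curve $\frac12\partial(K-K)$. The tangent there is orthogonal to $\nabla g(z)$, and hence parallel to $z'$. Write $2z=p-q$ with $p,q\in K$. The lines through $p$ and $q$ parallel to $z'$ then support $K$. Take $q$ as the origin and $z,z'$ as the basis. ∎

In these coordinates, a piece of size $r$ contains an $r\times r$ square and a horizontal segment of length $2r$. By convexity,
$$\text{a piece of size }r\text{ contains a }(2r-h)\times h\text{ rectangle for every }0\le h\le r. \tag{3}$$
This freedom of shape keeps the waste small.

**Lemma 8.** Let $0<L\le2$ and $\mu(\rho)=\min\{\rho/3,\,1/4\}$. Consider pieces of sizes $\rho\ge r_1\ge\dots\ge r_n$, with $r_1<L/2$ and combined weight greater than $\rho L/2$. There are numbers $0<h\le\rho'\le\rho$ and a nonempty group of pieces such that:

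- the group covers an $L\times h$ rectangle;
- its weight is at most $Lh+(\rho-\rho')L/2+\mu(\rho)h$;
- all other pieces have size at most $\rho'$.

*Proof.* The hypotheses give $2\sum r_i>L$ and $n\ge2$. Let $k$ be the largest index with $\sum_{i\le k}(2r_i-r_k)\le L$. Since $2r_1<L$, we have $k\ge2$. Define $h_0\le r_k$ by
$$\sum_{i\le k}(2r_i-h_0)=L.$$
Let $t=r_{k+1}$, or $t=0$ if $k=n$. We place rectangles from (3) side by side, and use the identity $r^2=h(2r-h)+(r-h)^2$.

*Case 1: $h_0\ge t$.* Take the first $k$ pieces and $h=\rho'=h_0$. This number is positive, also when $k=n$. Since $\sum_{i\le k}(r_i-h)=(L-kh)/2$, the weight is
$$Lh+\sum_{i\le k}(r_i-h)^2\le Lh+(\rho-h)L/2 .$$

*Case 2: $h_0<t$.* Then $k<n$. Put $\rho'=t$ and $e=k(t-h_0)>0$, so that $\sum_{i\le k}(2r_i-t)=L-e$. The maximality of $k$ gives $e<t$. Put
$$d=\sum_{i\le k}(r_i-t)=\frac{L-e-kt}2,\qquad\delta=\min\{t-e,\ e/k\}.$$
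Then $0\le d\le k(\rho-t)$, $e\ge k\delta$, and $t\ge(k+1)\delta$. It follows that $\rho\ge3\delta$ and $L\ge kt+e\ge k(k+2)\delta\ge8\delta$. Hence $\delta\le\mu(\rho)$.

If $\delta=t-e$, take the first $k+1$ pieces and $h=t$. Their total width is $L+\delta$, and their weight is at most $(L+\delta)h+(\rho-t)d$. This is within the bound.

If $\delta=e/k$, take the first $k$ pieces and $h=h_0=t-\delta\ge k\delta$. Their weight is
$$Lh+\sum_{i\le k}(r_i-t+\delta)^2\le Lh+(\rho-t)d+2\delta d+k\delta^2\le Lh+(\rho-t)(d+2e)+\delta h .$$
Finally, $3e\le k(k+1)\delta\le kt$, so $d+2e\le L/2$. ∎

## 9 Covering Convex Bodies

We keep the coordinates of Lemma 7. Let $\chi(y)$ be the length of the chord of $K$ at height $y$. It is strictly concave with maximum $\chi(0)=2$. The horizontal sides of the inscribed square are chords, at heights $\alpha>0$ and $-\beta<0$ with $\alpha+\beta=1$. The tangents of $\chi$ at these heights give
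$$\chi(y)\le1+\frac{\alpha-y}\tau,\qquad\chi(y)\le1+\frac{\beta+y}\sigma \tag{4}$$
for some $\tau,\sigma>0$. Setting $y=0$ shows that $\tau\le\alpha$ and $\sigma\le\beta$. The body lies between the heights $-\beta-\sigma$ and $\eta:=\alpha+\tau$.

Let $K(y)$ be the part of $K$ at height at least $y$, and put
$$\lambda(y)=\min\Big\{2,\ 1+\frac{\alpha-y}\tau\Big\}\qquad(y\le\eta).$$
Above height $0$, the left boundary of $K$ moves right and the right boundary moves left. So $K(y)$ has horizontal extent at most $\lambda(y)$. The next two lemmas also hold with top and bottom exchanged. The first is a standard property of caps.

**Lemma 9.** If $y\ge0$ and $\chi(y)\le2r$, then one piece of size $r$ covers $K(y)$.

*Proof.* We may assume $0<\chi(y)<2$, as the other cases are trivial. Consider the homothety of ratio $\chi(y)/2$ that maps the chord at height $0$ onto the chord at height $y$. Let $O$ be its center. By convexity, $K(y)$ lies in the triangle spanned by $O$ and the upper chord.

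The preimage of a point $w\in K(y)$ thus lies on the ray from $O$ through $w$, between $w$ and the lower chord. So it belongs to $K$. Hence the image of $K$, which has size at most $r$, contains $K(y)$. ∎

**Lemma 10.** Let $y<\eta$. Pieces of size at most $\rho$ cover $K(y)$ if their combined weight is at least
$$\Phi(y,\rho)=\int_y^\eta\lambda(s)\,ds+\frac{\rho\,\lambda(y)}2+\mu(\rho)(\eta-y).$$
For $y\le0$, this equals $2(\alpha-y)+\rho+\mu(\rho)(\eta-y)$.

*Proof.* We use induction on the number of pieces. The set is nonempty, since $\Phi>0$. Put $L=\lambda(y)$.

Suppose that some piece has size at least $L/2$. If $L=2$, it covers $K$. If $L<2$, then $y>0$, and either $K(y)$ is empty or Lemma 9 applies.

Otherwise, Lemma 8 provides a group that covers $K$ between the heights $y$ and $y+h$. We are done if $y+h\ge\eta$. If not, put $L'=\lambda(y+h)\le L$. Since $\lambda$ is concave and $h\le\rho'$,
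$$\int_y^{y+h}\lambda(s)\,ds\ \ge\ h\,\frac{L+L'}2\ \ge\ Lh-\rho'\,\frac{L-L'}2 .$$
Together with $\mu(\rho')\le\mu(\rho)$, this gives
$$\Phi(y,\rho)-\Phi(y+h,\rho')\ge Lh+(\rho-\rho')L/2+\mu(\rho)h .$$
So the remaining pieces have weight at least $\Phi(y+h,\rho')$, and they cover $K(y+h)$ by induction. ∎

**Theorem 4.** Let $K$ be a planar convex body, and let $C$ be a set of positive pieces with largest size $r$. Then $C$ covers $K$ by translations in each of the following cases:

- (a) $\operatorname{sum}(C)\ge2+\frac83r+r^2$. In particular, weight $3$ suffices if $r\le\frac13$.
- (b) $\operatorname{sum}(C)\ge\frac{137}{36}$.

*Proof.* (a) By Lemma 10 and $\tau\le\alpha$, the part of $K$ above height $0$ is covered by weight $U=r+\alpha(2+\frac23r)$. Likewise, the part below is covered by weight $V=r+\beta(2+\frac23r)$. Add pieces to a first group until its weight reaches $U$. It exceeds $U$ by at most $r^2$. Since $U+V=2+\frac83r$, the other pieces have weight at least $V$.

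(b) For $r\le\frac59$, part (a) applies, because $2+\frac{40}{27}+\frac{25}{81}=\frac{307}{81}<\frac{137}{36}$. For $r\ge1$, one piece suffices. So let $\frac59<r<1$. Reflect $K$ if necessary so that $\tau\le\sigma$, and put $y_0=-\beta-\sigma$.

If $\sigma\le\frac29$, Lemma 10 covers $K=K(y_0)$, since
$$\Phi(y_0,r)\le2(1+\sigma)+1+\frac{1+2\sigma}4=\frac{13}4+\frac52\sigma\le\frac{137}{36}.$$

If $\sigma>\frac29$, put $y_1=y_0+2\sigma r\le\sigma-\beta\le0$. If $K$ reaches below $y_1$, then $\chi(y_1)\le2r$ by (4), and by Lemma 9 the largest piece covers that part. The other pieces have weight at least $\frac{101}{36}$. They cover $K(y_1)$, since
$$\Phi(y_1,r)\le2(1+\sigma-2\sigma r)+r+\frac{1+2\sigma-2\sigma r}4=\frac94+r-\frac{9r-5}2\,\sigma\le\frac94+\frac59=\frac{101}{36}.$$
∎

## 10 The Problem with Bounding Boxes

Our packings keep the bounding boxes disjoint. By Theorem 2, this loses nothing in the worst case when both signs are allowed. For positive pieces, it does.

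Consider the triangle $K$ with vertices $(0,\pm\frac12)$ and $(1,0)$, which is in balanced position. A piece $rK+z$ lies in $K$ exactly if $z\in(1-r)K$. For $r>\frac13$, this set is covered by three squares of side $\frac13$. Among any four pieces of size $r$ in $K$, two therefore have overlapping boxes. So disjoint boxes in this position cannot give a density above $\frac49$. To reach $\frac12$ here, the pieces have to interlock.

For covering, we likewise use only rectangles inside most pieces. Our estimates give the constant $3$ only when all sizes are at most $\frac13$, and we do not know how to remove this restriction.

## 11 Conclusion

We have shown that the worst critical density for packing a planar convex body with its homothetic copies is exactly $2/9$. The size guarantee of greedy splitting needs no special container: after an affine change of coordinates, it applies to every convex body in the plane.

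For **positive pieces**, the worst packing constant now lies in $[\frac13,\frac12]$, and the worst covering constant in $[3,\frac{137}{36}]$. Any counterexample to L. Fejes Tóth's conjecture with finitely many pieces must contain a piece of size greater than $\frac13$.

It would be interesting to determine the **extremal bodies**. Are triangles the only ones with $\varphi(K)=\frac29$?

In **higher dimensions**, the centroid argument from Theorem 2 shows that the critical density of a $d$-simplex is at most $2/(d+1)^d$. We do not know whether this density can be guaranteed for every convex body when $d\ge3$.

## References

1. G. Averkov, G. Bianchi. Confirmation of Matheron's conjecture on the covariogram of a planar convex body. *J. Eur. Math. Soc.* 11 (2009). arXiv:0711.0572.
2. P. Brass, W. Moser, J. Pach. *Research Problems in Discrete Geometry.* Springer, 2005.
3. A. Dumitrescu, M. Jiang. Covering a disk by disks. *Beiträge Algebra Geom.* 51 (2010).
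4. G. Fejes Tóth. Packing and covering properties of sequences of convex bodies. arXiv:2202.11379.
5. S. P. Fekete, U. Gupta, P. Keldenich, C. Scheffer, S. Shah. Worst-case optimal covering of rectangles by disks. *SoCG 2020.* arXiv:2003.08236.
6. S. P. Fekete, P. Keldenich, C. Scheffer. Packing disks into disks with optimal worst-case density. *SoCG 2019.* arXiv:1903.07908.
7. S. P. Fekete, S. Morr, C. Scheffer. Split Packing: Algorithms for packing circles with optimal worst-case density. arXiv:1705.00924.
8. Z. Füredi. Covering a triangle with homothetic copies. In *Discrete Geometry*, Dekker, 2003.
9. J. Januszewski. Translative covering a convex body by its homothetic copies. *Studia Sci. Math. Hungar.* 40 (2003).
10. J. Januszewski. A note on translative packing a triangle by sequences of its homothetic copies. *Period. Math. Hungar.* 52(2) (2006), 27–30.
11. J. Januszewski. Translative packing of a convex body by sequences of its positive homothetic copies. *Acta Math. Hungar.* 117 (2007), 349–360.
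12. J. Januszewski. Translative packing of a convex body by sequences of its homothetic copies. *Arch. Math. (Brno)* 44 (2008), 89–92.
13. J. Januszewski. Optimal translative packing of homothetic triangles. *Studia Sci. Math. Hungar.* 46 (2009).
14. J. Januszewski. Translative packing of a square with sequences of squares. *Colloq. Math.* 121 (2010).
15. J. W. Moon, L. Moser. Some packing and covering theorems. *Colloq. Math.* 17 (1967), 103–110.
16. B. H. Neumann. On some affine invariants of closed convex regions. *J. London Math. Soc.* 14 (1939).
17. P. Novotný. A note on packing clones. *Geombinatorics* 11 (2001).
18. A. Soifer. Packing clones in convex figures. *Geombinatorics* 8 (1999).
19. C.-Y. Su. Parallel packing a square with isosceles right triangles and equilateral triangles. arXiv:2605.09406.
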